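# Caustics slow down the growth of voids in the distribution of inertial particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the growth of distances between inertial particles in a one-dimensional white-noise flow with the growth of negative moments of their concentration. We prove that the concentration moments grow strictly more slowly at every Stokes number $St$. For every order $k\ge1$ we determine the difference of the rates, up to constant factors uniform in $St$. It is of order $St^k e^{-1/(6St)}$ at weak inertia and $St^{1/3}$ at strong inertia. The known growth of the mean distance is the case $k=1$.

---

In a smooth one-dimensional flow, particles keep their order and their concentration $n$ is the inverse of the local stretching $R$. The spatial average of $n^{1-k}$, which for $k>1$ is dominated by voids, then equals the average of $R^k$ over trajectories. Inertia destroys this identity: particles overtake each other, caustics appear [1,2], and several streams contribute to the concentration at one point.

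Derevyanko, Falkovich, Turitsyn and Turitsyn [3] showed that even $\langle|R|\rangle$ then grows exponentially. For white noise and small $St$ they obtained the rate $\tilde\gamma_1\simeq(St/\pi)e^{-1/(6St)}$. Their simulations also placed the rate $\Gamma_k$ of $\langle n^{1-k}\rangle$ below the rate $\tilde\gamma_k$ of $\langle|R|^k\rangle$, but they found no law for the difference. Since $\Gamma_1=0$, their formula is the case $k=1$ of such a law. Our aim is to obtain it for all $k\ge1$ and all $St$.

The Lagrangian side has since been studied in detail. Fyodorov, Le Doussal, Rosso and Texier [4], with an appendix by Saykin, recovered $\tilde\gamma_1$ when counting the equilibria of a pinned elastic line. They also computed it numerically beyond the asymptotic regime and discussed stable equilibria. The spectral problem for general $k$ is treated in [4,5]. The effect of caustics on large deviations of separations is described in [6], and power laws at low concentration are discussed in [7]. We know of no result on $\Gamma_k$ for $k>1$ beyond the simulations of [3].

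The difficulty is that a void can be filled by a stream coming from anywhere. We handle this from two sides. A variational principle shows that every point is reached by a stream that has never folded. An analysis of optimal fluctuations shows that filling a void almost always requires a small fold in its immediate vicinity.

We measure time in units of the particle response time, so that
$$\dot X=V,\qquad \dot V=-V+u(X,t),\qquad \langle u(x,t)u(x',t')\rangle=2\epsilon\, b(x-x')\,\delta(t-t'). \tag{1}$$
The field $u$ is Gaussian with zero mean. The function $b$ is smooth and $b''(0)=-1$, which makes $\epsilon$ the Stokes number of [3]. Like the synthetic field simulated there, our flow is periodic; its minimal period $\ell$ is arbitrary. Particles start at rest with unit concentration and are labelled by their initial position $a$. With $R=\partial X/\partial a$,
$$n(x,t)=\sum_{a:\,X(a,t)=x}\frac1{|R(a,t)|}. \tag{2}$$

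Fix a real $k\ge1$ and let $\tilde\gamma_k=\lim t^{-1}\ln\langle|R|^k\rangle$. By $\Gamma_k$ we mean either the upper or the lower limit of $t^{-1}\ln\langle n^{1-k}\rangle$; every statement holds for both. Let $-\gamma_k^\dagger$ be the ground state energy of
$$-\epsilon\,\partial_\sigma^2+\frac{\sigma^2(1+\sigma)^2}{4\epsilon}-\frac12-(k+1)\sigma . \tag{3}$$
Throughout, $c$ and $C$ are positive constants that depend only on $k$ and $b$, and $k!$ denotes the factorial of a real argument.

We prove three statements. First, for every $\epsilon>0$,
$$0\le\Gamma_k\le\gamma_k^\dagger<\tilde\gamma_k . \tag{4}$$
Second, as $\epsilon\to0$,
$$\tilde\gamma_k-\gamma_k^\dagger=[1+o(1)]\,\Lambda_k,\qquad \Lambda_k=\frac{k!}{2\pi}\,\epsilon^k e^{-1/(6\epsilon)} . \tag{5}$$
Third, and this is the main result, for all $0<\epsilon<\infty$,
$$c\,\frac{\epsilon^k e^{-1/(6\epsilon)}}{(1+\epsilon)^{k-1/3}}\ \le\ \tilde\gamma_k-\Gamma_k\ \le\ C\,\frac{\epsilon^k e^{-1/(6\epsilon)}}{(1+\epsilon)^{k-1/3}} . \tag{6}$$

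Let us begin with the stretching. It obeys $\ddot R+\dot R=sR$, where $s$ is a white noise of strength $2\epsilon$. The slope $\sigma=\dot R/R$ obeys $\dot\sigma=-U'(\sigma)+s$ with $U=\sigma^2/2+\sigma^3/3$. On functions $|R|^k\psi(\sigma)$ the generator acts as
$$\mathcal L\psi=\frac{\epsilon}{m}(m\psi')'+k\sigma\psi,\qquad m=e^{-U/\epsilon}. \tag{7}$$
At either infinity the solutions of $\mathcal L\psi=\gamma\psi$ behave as $|\sigma|^k$ or as $|\sigma|^{-k-2}/m$. Let $\psi_\gamma$ be the solution with $\psi_\gamma\simeq\sigma^k$ at $+\infty$, and put
$$\Delta(\gamma)=\lim_{\sigma\to-\infty}\psi_\gamma(\sigma)/|\sigma|^k .$$
The substitution $\psi=m^{-1/2}\Psi$ turns $-\mathcal L$ into (3). Hence $\psi_{\gamma^\dagger_k}>0$ and $\Delta(\gamma_k^\dagger)=0$.

For $\gamma>\beta\ge\gamma_k^\dagger$ we have
$$\epsilon m\,(\psi_\gamma\psi_\beta'-\psi_\gamma'\psi_\beta)=(\gamma-\beta)\int_\sigma^\infty m\psi_\gamma\psi_\beta\,d\sigma'. \tag{8}$$
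Thus $\psi_\gamma/\psi_\beta$ increases from 1 as $\sigma$ decreases. Taking $\beta=\gamma_k^\dagger$ and $\sigma\to-\infty$ gives $\Delta(\gamma)\ge{\rm const}\,(\gamma-\gamma_k^\dagger)$. It follows that $\psi_\gamma>0$ and that $\Delta$ increases strictly from 0 to $\infty$ on $[\gamma_k^\dagger,\infty)$.

Take the root of $\Delta(\gamma)=1$, which is the renewal condition of [3] for general $k$. Write $z=(R,\dot R)$ and $H(z)=|R|^k\psi_\gamma(\dot R/R)$. This function is continuous across $R=0$ and comparable to $|z|^k$, so $e^{-\gamma t}H(z(t))$ is a martingale. By compactness of the set of directions, the conditional mean of $|R(t+1)|^k$ is at least ${\rm const}\,|z(t)|^k$. The root is therefore $\tilde\gamma_k$, and $\tilde\gamma_k>\gamma_k^\dagger$.

Let $t_c$ be the first zero of $R$. For any $\gamma>\gamma_k^\dagger$, the process $e^{-\gamma t}R^k\psi_\gamma(\sigma)$ stopped at $t_c$ is a positive supermartingale, and $\psi_\gamma$ is bounded away from zero. Consequently
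$$\langle R^k;\ t_c>t\rangle\le{\rm const}\;e^{\gamma t},\qquad \big\langle e^{-\gamma t_c}|\dot R(t_c)|^k\big\rangle\le\frac{\psi_\gamma(0)}{\Delta(\gamma)} . \tag{9}$$
A condition after a semicolon restricts the average to that event.

To pass to the concentration we use action minimizers, as is done for the forced Burgers equation [8]. The function $Y(x,t)=\int_0^te^{t'}u(x,t')\,dt'$ is continuous in time, and smooth and periodic in space. Among paths with $x(t)=x$ and a free initial point, minimize
$$\int_0^t\Big[\tfrac12e^{t'}\dot x^2-Y(x(t'),t')\,\dot x\Big]dt' . \tag{10}$$
A minimizer exists because $Y$ is bounded. Its Euler–Lagrange equation is (1), and the free end gives $\dot x(0)=0$. It is therefore one of our particles, and its $R$ solves the Jacobi equation.

Suppose $R(t_0)=0$ for some $t_0<t$. The variation equal to $R$ before $t_0$ and to zero afterwards annuls the nonnegative second variation of (10). It must then solve the Jacobi equation, which is impossible because it has a corner at $t_0$. By Sard's theorem, $R(t)\ne0$ as well for almost every $x$.

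Keep only this stream in (2), integrate $n^{1-k}\le R^{k-1}$ over a period with $dx=R\,da$, and average. We obtain
$$\langle n^{1-k}\rangle\le\langle R^k;\ t_c>t\rangle . \tag{11}$$
With (9) this gives $\Gamma_k\le\gamma_k^\dagger$. Jensen's inequality and $\langle n\rangle=1$ give $\Gamma_k\ge0$, so (4) is proved.

Strong inertia is now easy to treat. With $\sigma=-1/2+\epsilon^{1/3}\xi$,
$$\mathcal L=\epsilon^{1/3}\big[\partial_\xi^2-(\xi^2-E)\partial_\xi+k\xi\big]-k/2,\qquad E=\epsilon^{-2/3}/4 .$$
The two rates defined by the operator in brackets depend continuously on $E$. The argument based on (8) shows that they differ at $E=0$ too. By (4),
$$\tilde\gamma_k-\gamma_k^\dagger\le\tilde\gamma_k-\Gamma_k\le\tilde\gamma_k ,$$
so (6) holds on every half-line $\epsilon\ge\epsilon_0>0$. From here on, $\epsilon$ is small and $T=\ln^{3/2}(1/\epsilon)$.

Consider next the function $\Delta$. Exponentially small level shifts of this kind are familiar for asymmetric double wells [9]. We need uniform estimates, which we get by the Volterra equation method [10]. Put $y=1+\sigma$ and
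$$\phi_0(y)=\frac1{\sqrt{2\pi\epsilon}}\int_0^\infty\xi^ke^{-(\xi-y)^2/2\epsilon}d\xi,\qquad G=e^{y^2/2\epsilon}\phi_0 .$$
These functions satisfy $\epsilon\phi_0''+y\phi_0'=k\phi_0$ and $\epsilon G''-yG'=(k+1)G$. For $y>0$, $\phi_0$ is comparable to $(y+\sqrt\epsilon)^k$. For $y<0$, $G$ is comparable to $\epsilon^{k+1/2}(|y|+\sqrt\epsilon)^{-k-1}$.

Define an approximate solution by $\phi=\phi_0$ for $y\ge0$ and by $m\phi=e^{-1/(6\epsilon)}G/(1-y)$ for $y\le0$. Then $\phi\simeq\sigma^k$ at $+\infty$, while $m\phi\simeq\sqrt{2\pi\epsilon}\,\Lambda_k|\sigma|^{-k-2}$ at $-\infty$. Direct substitution gives $\mathcal L\phi=q\phi$ with
$$q=\epsilon y\frac{\phi_0''}{\phi_0}\quad(y>0),\qquad q=\epsilon\Big[y\frac{G''}G+\frac{2G'}{(1-y)G}+\frac2{(1-y)^2}\Big]\quad(y<0). \tag{12}$$
The kink at $y=0$ adds a term $-\epsilon\delta(y)$. Apart from this term, $|q|\le C\epsilon/(|y|+\sqrt\epsilon)$.

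The weight $w=m\phi^2$ has a Gaussian peak at $\sigma=0$, and $\int w\,d\sigma\simeq\sqrt{2\pi\epsilon}$. Outside $|\sigma|\le C\sqrt\epsilon$, its logarithm rises towards the peak with slope at least $c(|U'|/\epsilon+\epsilon^{-1/2})$. Therefore
$$\frac1\epsilon\Big|\int_\sigma^0\frac{w(\sigma)}{w(\sigma')}\,d\sigma'\Big|\le\frac C{|U'(\sigma)|+\sqrt\epsilon}. \tag{13}$$

Write the solutions that are recessive at $\pm\infty$ as $\psi_\pm=\phi g_\pm$ with $g_\pm(\pm\infty)=1$, so that $\psi_+=\psi_\gamma$. They obey $\epsilon(wg_\pm')'=(\gamma-q)wg_\pm$. Integrating twice from $\pm\infty$ gives Volterra equations on the half-lines $\pm\sigma\ge0$. By (13), their integral operators have norm at most
$$C\int\frac{|\gamma|+|q|}{|U'|+\sqrt\epsilon}\,d\sigma=O\big(|\gamma|\ln(1/\epsilon)+\sqrt\epsilon\big).$$
Hence $g_\pm=1+o(1)$ there, uniformly for complex $\gamma=O(1/T)$.

Evaluating the constant Wronskian $\epsilon m(\psi_+\psi_-'-\psi_+'\psi_-)$ at $-\infty$ and at $0$ gives
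$$\sqrt{2\pi\epsilon}\,\Lambda_k\Delta(\gamma)=g_+(0)\int_{-\infty}^0(\gamma-q)wg_-\,d\sigma+g_-(0)\int_0^\infty(\gamma-q)wg_+\,d\sigma .$$
Thus the analytic function $\Lambda_k\Delta(\gamma)$ equals $\gamma+o(|\gamma|)+O(\epsilon)$. By Cauchy's estimate its derivative is $1+o(1)$. It has a real zero of order at most $\epsilon$. The corresponding solution is positive, so this zero is $\gamma_k^\dagger$. We conclude that
$$\Delta(\gamma)=[1+o(1)]\,\frac{\gamma-\gamma_k^\dagger}{\Lambda_k},\qquad \gamma=O(1/T). \tag{14}$$
Setting $\Delta=1$ proves (5), and with it the lower bound in (6).

For integer $k$, the operator $\mathcal L$ preserves polynomials of degree at most $k$. Its top eigenvalue on this space is the growth rate $\gamma_k$ of the signed moment $\langle R^k\rangle$. At $\epsilon=0$ this eigenvalue is simple and zero, with eigenfunction $(1+\sigma)^k$. So $\gamma_k=O(\epsilon)$ and $\Delta(\gamma_k)=(-1)^k$. For every odd $k$, Eq. (14) then gives
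$$\tilde\gamma_k-\gamma_k\simeq\frac{k!}{\pi}\,\epsilon^ke^{-1/(6\epsilon)} .$$
At $k=1$, where $\gamma_1=0$, this is the formula of [3].

We shall also need bounds on $H$ that are uniform in $\epsilon$. For $\gamma=\tilde\gamma_k$ and $\sigma<0$,
$$\psi_+=\psi_-\Big[\frac{\psi_+(0)}{\psi_-(0)}+\frac{\sqrt{2\pi\epsilon}\,\Lambda_k}{\epsilon}\int_\sigma^0\frac{d\sigma'}{m\psi_-^2}\Big].$$
The first contribution is $[1+o(1)]\phi$. By (13), the second is positive and at most $C\sqrt\epsilon\,\Lambda_k/[m\phi\,(|U'|+\sqrt\epsilon)]\le C(1+|\sigma|)^k$. Call the set of vectors $(r,v)$ with $r(v+\tfrac34r)\ge0$ the *wedge*; it consists of the slopes from $-3/4$ to $+\infty$. Then
$$H(z)\le C|z|^k\ \text{ everywhere},\qquad H(z)\ge c|z|^k\ \text{ in the wedge}. \tag{15}$$

It remains to prove that $\tilde\gamma_k-\Gamma_k\le C\Lambda_k$. If a particle is alone at its position, then $n=1/|R|$ there. Tagging one particle, we therefore have
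$$\langle n^{1-k}\rangle\ge\langle|R|^k;\ \text{the tagged particle is alone at time }t\rangle . \tag{16}$$
Weight the realizations by the martingale $e^{-\tilde\gamma_kt}H(z(t))/H(z(0))$ of the tagged particle, and call the resulting probability $Q$.

Let $(r,v)$ be the position and velocity of another particle relative to the tagged one. We call a configuration *ordered* if all these vectors lie in the wedge and have $|v|\le K$, with a constant $K$ chosen below. The tangent vector $z$, being a limit of such differences, then lies in the wedge too.

Let $O_j$ be the event that the configuration is ordered throughout $[(j-1)T,jT]$. Let $F_j$ be the event that $O_j$ occurs but neither $O_{j+1}$ nor $O_{j+4}$ does. In words, order is lost and is not restored. The key estimate is
$$Q\big(F_j\ \big|\ \text{the past up to }(j-1)T\big)\le p=CT\Lambda_k . \tag{17}$$

To prove it, shift the time interval to $[0,5T]$ and assume the configuration is ordered at time 0. Subtract the free motion of the tagged particle from all coordinates. This changes neither (1) nor the statistics of the future noise. The tagged particle now starts at rest at the origin.

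We use Borell's inequality [11]: if a set has Gaussian probability at least $1/2$, the points at Cameron–Martin distance greater than $\rho$ from it have probability at most $e^{-\rho^2/2}$. Let $\|\cdot\|$ be the norm of the Hilbert space with reproducing kernel $b$, in which $f(x)=(f,b(\cdot-x))$. Outside an event of probability $\exp[-(1/6+\epsilon^{1/4})/\epsilon]$ we can write
$$\int_0^tu\,dt'=\Xi(x,t)+\int_0^tf\,dt',\qquad \sup_{t\le5T}\|\Xi\|_{C^5}\le\epsilon^{1/3},\qquad \frac14\int_0^{5T}\|f\|^2dt\le\frac16+\epsilon^{1/4}. \tag{18}$$
We call the last integral the action.

The linear equation for $z$ gives $\langle|z(t)|^\nu\rangle\le|z(0)|^\nu e^{C(\nu+\epsilon\nu^2)t}$ for $\nu\geq2$. By (15) and Hölder's inequality with exponent $1/\epsilon$, the exceptional event has $Q$-probability at most
$$\exp\big[CT-(1-\epsilon)(1/6+\epsilon^{1/4})/\epsilon\big]=o(\Lambda_k).$$
We may therefore assume (18).

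In terms of $\tilde V=V-\Xi(X,t)$, the motion obeys the ordinary differential equations
$$\dot X=\tilde V+\Xi,\qquad \dot{\tilde V}=-(\tilde V+\Xi)(1+\Xi_x)+f . \tag{19}$$
Velocities are bounded by $Ke^{-t/2}+C_0$, with $C_0$ independent of $K$. We choose $K=2C_0+1$. After time $T$, order can then be lost only through the edge of the wedge with slope $-3/4$.

Consider the pair formed by the tagged particle and any other one. Its slope $\sigma$, measured with $\tilde V$, differs from $v/r$ by $O(\epsilon^{1/3})$. For bounded $\sigma$,
$$\dot\sigma=-U'(\sigma)+\alpha+O(\epsilon^{1/3}),\qquad \alpha=(f,e),\qquad e=\frac{b(\cdot-X-r)-b(\cdot-X)}r .$$
Here $\|e\|^2=2[b(0)-b(r)]/r^2\le1$, and this norm approaches 1 only as $r\to0$.

Let $\bar U$ equal $U$ on $[-1,0]$, zero for $\sigma\ge0$, and $1/6$ for $\sigma\le-1$. Then
$$\frac{d\bar U}{dt}=\frac{\alpha^2}4-\frac{(\alpha-2\bar U')^2}4+O(\epsilon^{1/3}). \tag{20}$$
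If the pair is in the wedge during $[t_0-h,t_0]$, we have
$$\frac14\int_{t_0-h}^{t_0}\alpha^2dt\ge\bar U(\sigma(t_0))-e^{-h/16}-O(\epsilon^{1/3}T). \tag{21}$$
If its slope is below $-1/2$ during $[t_0,t_0+h]$, we have
$$\frac14\int_{t_0}^{t_0+h}\alpha^2dt\ge\frac16-\bar U(\sigma(t_0))-e^{-h/16}-O(\epsilon^{1/3}T). \tag{22}$$

To see this, note that for $0\le\theta\le1$, Eq. (20) implies
$$\theta\,d\bar U/dt\le\alpha^2/4-\theta(1-\theta)\bar U'^2+O(\epsilon^{1/3}).$$
In the first case $\bar U\le8\bar U'^2$, and we integrate $d(\theta\bar U)/dt$ with $\dot\theta=\theta(1-\theta)/8$. In the second case $1/6-\bar U\le8\bar U'^2$, and we integrate $d[\theta(\bar U-1/6)]/dt$ with $\dot\theta=-\theta(1-\theta)/8$. In both cases $\theta=1/2$ at the middle of the interval.

Suppose now that $F_j$ occurs. Let $t_*\in[T,2T]$ be the infimum of the times at which order fails. By (21), an action of at least $U(-3/4)-o(1)=27/192-o(1)$ has been spent before $t_*$. At most $5/192+o(1)$ remains. By (20), leaving the wedge from a slope $\ge-1/2$ costs at least $U(-3/4)-U(-1/2)-o(1)=11/192-o(1)$, so it cannot happen after $t_*$.

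Some pair is nevertheless outside the wedge at a time in $[4T,5T]$. Its slope must therefore stay in $(-\infty,-1/2)$ throughout $[t_*,t_*+2T]$. From now on we follow this pair. Adding (21) and (22) at $t_0=t_*$, we find that it uses almost all the action allowed by (18):
$$\frac14\int_{|t-t_*|<h}\alpha^2dt\ge\frac16-2e^{-h/16}-O(\epsilon^{1/3}T),\qquad h\le T .$$
Since $|\alpha|\le\|f\|$, the Cauchy inequality on unit intervals gives
$$\int_0^{5T}(\|f\|^2-\alpha^2)\,dt=o(1),\qquad \int_{|t-t_*|>h}\|f\|\,dt\le Ce^{-h/32}+CT\epsilon^{1/8}. \tag{23}$$

These bounds determine $f$. Take any sequence of such realizations and initial configurations with $\epsilon\to0$, and count time from $t_*$ for the moment. Apply (21) on $[-2h,-h]$ and (22) on $[h,2h]$. They show that $\bar U(\sigma(-h))$ and $1/6-\bar U(\sigma(h))$ are at most $Ce^{-h/16}+o(1)$. By (20), $\alpha-2\bar U'$ then tends to zero in $L^2$ on bounded intervals.

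The limiting slope thus solves $\dot\sigma=U'(\sigma)$, with $\sigma(0)\in[-3/4,-1/2]$. After a bounded shift of time it is the instanton of [3]:
$$\sigma_*=\frac{\dot R_*}{R_*},\qquad R_*=\frac1{1+e^t},\qquad \alpha_*=-\frac1{2\cosh^2(t/2)} . \tag{24}$$
Both $\|f-\alpha e\|^2$ and $\alpha^2(1-\|e\|^2)$ are bounded by $\|f\|^2-\alpha^2$. Since $\dot r$ is bounded, (23) forces $r\to0$ on bounded intervals, and so $e$ approaches $-b'(\cdot-X)$. This function vanishes at $X$, so in the limit the tagged particle stays at the origin. Together with the tail bound in (23), this shows that
$$f\to f_*=-\alpha_*(t)\,b'(x)\quad\text{in }L^1(dt;C^4).$$
Free motion has a bounded propagator. Gronwall's inequality applied to (19) therefore shows that the flow converges, with three derivatives, to the flow driven by $f_*$. In particular, it is uniformly Lipschitz for bounded velocities.

Return to the interval $[0,5T]$ and introduce reference particles, released at rest from all points $a$ at time 0. The tagged particle is the one with $a=0$. Let $\chi(a)$ be their positions and $\omega(a)$ their velocities at time $5T$. Then $\chi$ converges in $C^3$ to the map $\chi_*$ produced by $f_*$ between $t=-\infty$ and $t=+\infty$.

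The shape of $\chi_*$ follows from one identity. If $\ddot Z+\dot Z=\alpha_*Z+S$, with $Z$ and $\dot Z$ bounded in the past, then
$$e^t(\dot ZR_*-Z\dot R_*)=\int_{-\infty}^te^{t'}R_*S\,dt', \tag{25}$$
and the left side tends to $Z(+\infty)$. We use it three times.

1. The stretching $Z$ of the particle $a$, moving along $x_a(t)$, has $S=|\alpha_*|[1+b''(x_a)]Z$. The bracket is nonnegative and vanishes only on $\ell\mathbb Z$. Hence $Z/R_*$ does not decrease, and $\chi_*'>0$ except on $\ell\mathbb Z$, where $\chi_*'=0$.
2. At $a=0$ the second derivative vanishes by symmetry. The third has $S=|\alpha_*|\,b''''(0)R_*^3>0$, so $\chi_*'''(0)>0$.
3. The derivative of the stretching at $a=0$ with respect to the amplitude of the force has $S=\alpha_*R_*<0$. A stronger force therefore lowers $\chi_*'(0)$.

Mark by a hat the quantities obtained when the same noise is multiplied by $1+\epsilon$. The convergence above includes derivatives with respect to this amplitude. Let $a_0$ be a minimum point of $\chi'$, and let $d(a)$ be the distance from $a$ to $a_0+\ell\mathbb Z$. For small $\epsilon$, the three facts above give
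$$|\chi'(a_0)|\le1,\qquad c\,d^2\le\chi'(a)-\chi'(a_0)\le C\,d^2,\qquad \hat\chi'(a)\le\chi'(a)-c\epsilon\ \text{ for }d\le c . \tag{26}$$

We next compare the real particles with the reference ones. By (23), on each of the intervals $[0,T/2]$ and $[4T,5T]$ the map $(x_0,v_0)\mapsto(x_1,v_1)$ is $C^1$-close to free motion. Its Jacobian is exactly the exponential of minus the duration. If we express $v_1$ as a function of $x_1$ and $v_0$, then
$$\partial v_1/\partial x_1=o(1),\qquad |\partial v_1/\partial v_0|\le2e^{-T/2}.$$
Put $\eta=Ce^{-T/2}$, which is smaller than any power of $\epsilon$. The second interval gives
$$|\omega'|\le\tfrac14|\chi'|+\eta,\qquad |\hat\omega'|\le\tfrac14|\hat\chi'|+\eta . \tag{27}$$

Let $(r_0,v_0)$ be the initial vector of our pair. By the estimate on the first interval, at time $T/2$ the untagged particle is within $2e^{-T/2}|v_0|$, in phase space, of the reference particle at the same position. The label of that particle is $a=r_0+v_0+o(|(r_0,v_0)|)$. Because the pair starts in the wedge, $|a|\ge c|(r_0,v_0)|$.

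During $[t_*,t_*+2T]$, the distance $|r|$ decreases at a rate of at least $1/3$. By the mean value theorem, at some moment of the last unit of this interval both $|r|$ and $|v|$ are at most $Ce^{-T/2}|(r_0,v_0)|$. The Lipschitz bound carries this to time $5T$. Thus $|\chi(a)-\chi(0)|\le\eta|a|$ with $a\ne0$. The same comparison for the tangent vector, together with (15) and (27), gives
$$H(z(5T))/H(z(0))\le C\big(|\chi'(0)|+\eta\big)^k . \tag{28}$$

Call a label $a_1$ *covered* if $|\chi(a)-\chi(a_1)|\le\eta|a-a_1|$ for some $a\ne a_1$. Let $\mathcal A$ be the event that (26) and (27) hold; it is invariant under translations. We have shown that $F_j$ and (18) imply $\mathcal A$ and that the label 0 is covered.

The probability of this can be estimated without computing any fluctuation determinant. Suppose that $\mathcal A$ holds and $a_1$ is covered. Averaging (26) between $a_1$ and $a$ gives $\chi'(a_0)+c\,d(a_1)^2\le\eta$. Put $\mu=\epsilon+\max\{0,-\chi'(a_0)\}$. The covered labels then occupy a length of at most $C\sqrt\mu$ per period, and on them $|\chi'|+\eta\le C\mu$.

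On the other hand, (26) gives $\hat\chi'\le-c\mu$ on an interval of length $c\sqrt\mu$. By (27), the tangent vector there is in the wedge, so $\hat H\ge c\mu^k$. Over one period,
$$\int_{\rm covered}(|\chi'|+\eta)^kda\le C\mu^{k+1/2}\le C\int_{\hat\chi'<0}\hat H\,da .$$
Average this inequality and use spatial homogeneity. Since $\hat\chi'<0$ requires an earlier caustic, we get
$$\big\langle(|\chi'(0)|+\eta)^k;\ \mathcal A,\ 0\text{ is covered}\big\rangle\le C\big\langle\hat H(\hat z(5T));\ \hat t_c\le5T\big\rangle . \tag{29}$$

The right side involves a single trajectory started with $z=(1,0)$, at Stokes number $\hat\epsilon=\epsilon(1+\epsilon)^2$. By the martingale property it is at most $C\langle e^{-t_c/T}|\dot R(t_c)|^k\rangle$ at that Stokes number. Equations (9) and (14) with $\gamma=1/T$ bound it by $CT\Lambda_k(\hat\epsilon)\le CT\Lambda_k(\epsilon)$. Together with (28), this proves (17).

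The last step is a recursion of the kind used in the Lovász local lemma [12]. We first note that (18) holds with $f=0$ with probability at least $1/2$. In that case, relative vectors follow free motion up to $o(1)$ times their initial length. In particular, $Q(O_1)\ge c$.

Let $p_N$ be the $Q$-probability that $O_1$ occurs and none of $F_1,\dots,F_N$ does. The event $F_{N-5}$ is decided by time $(N-1)T$. So (17) gives
$$p_N\ge p_{N-1}-p\,p_{N-5},$$
where the last factor is replaced by 1 for $N\le5$. By induction, $p_N\ge c(1-Cp)^N$. On the event counted by $p_N$, some $O_j$ with $N<j\le N+4$ occurs. Hence $Q(O_j)\ge p_N/4$ for one of these $j$.

Given $t$, choose $N$ with $(N+5)T\le t<(N+6)T$. On $[jT,t]$, require again that (18) hold with $f=0$. Each relative vector $(r,v)$ then ends at the separation $r+v+o(|(r,v)|)$, which is nonzero because $(r,v)$ is in the wedge. The tagged particle is therefore alone at time $t$, and $|R(t)|\ge c|z(jT)|$. By (15) and (16),
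$$\langle n^{1-k}\rangle\ge c\,e^{\tilde\gamma_kjT}(1-Cp)^N .$$
Thus $\Gamma_k\ge\tilde\gamma_k-Cp/T\ge\tilde\gamma_k-C\Lambda_k$, which completes the proof of (6).

The proof also suggests the limiting constant in (6); the argument in this paragraph is heuristic. Up to scale, a small fold has the form $\chi=a^3/3-a$, with three streams for $|a|<2$. The three values of $1/\chi'$ sum to zero, so $n$ is twice the concentration of the middle stream. We can compare the loss $\int|\chi'|^kda-\int n^{1-k}dx$ with the weight $\int_{-1}^1|\chi'|^kda$ of the inverted part, which by (5) is produced at the rate $\Lambda_k$. If successive folds act independently on a locally uniform concentration, then as $\epsilon\to0$
$$\frac{\tilde\gamma_k-\Gamma_k}{\Lambda_k}\to1-2^{1-k}+\frac{\int_1^2(a^2-1)^kda}{\int_0^1(1-a^2)^kda}. \tag{30}$$
This equals 2 for $k=1$, where it is exact, and $21/4$ for $k=2$. For $k=2$ it predicts differences of $0.003$ at $St=0.1$ and $0.029$ at $St=0.2$. The values reported in [3] are $0.012\pm0.003$ and $0.025\pm0.002$, at Stokes numbers too large to test an asymptotic constant. For $k>1$ we have proved only that the ratio in (30) lies between $1-o(1)$ and a constant.

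To conclude, we have established the following for periodic white-noise flows and every $k\ge1$: 1) At any Stokes number, the Eulerian moment $\langle n^{1-k}\rangle$ grows no faster than the stretching of streams that have never folded, and so strictly more slowly than $\langle|R|^k\rangle$. 2) The difference of the rates obeys the two-sided law (6) over the whole range of inertia. 3) At weak inertia, caustics change the Eulerian rate relative to the Lagrangian one only by an amount of order $St^ke^{-1/(6St)}$, so the two rates have the same expansion in powers of $St$.

---

[1] G. Falkovich, A. Fouxon and M. G. Stepanov, Nature **419**, 151 (2002).

[2] M. Wilkinson and B. Mehlig, Phys. Rev. E **68**, 040101 (2003); Europhys. Lett. **71**, 186 (2005).

[3] S. A. Derevyanko, G. Falkovich, K. Turitsyn and S. Turitsyn, arXiv:nlin/0602006; J. Turbulence **8**, N16 (2007).

[4] Y. V. Fyodorov, P. Le Doussal, A. Rosso and C. Texier, Ann. Phys. **397**, 1 (2018), arXiv:1703.10066.

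[5] A. Comtet, C. Texier and Y. Tourigny, *Representation theory and products of random matrices in SL(2,R)*, arXiv:1911.00117.

[6] J. Meibohm, K. Gustavsson, J. Bec and B. Mehlig, *Fractal catastrophes*, arXiv:1905.08490.

[7] M. Wilkinson, M. Pradas, G. Huber and A. Pumir, *Lacunarity exponents*, arXiv:1806.00748.

[8] W. E, K. Khanin, A. Mazel and Ya. Sinai, Ann. Math. **151**, 877 (2000).

[9] H. Aoyama, H. Kikuchi, I. Okouchi, M. Sato and S. Wada, Nucl. Phys. B **553**, 644 (1999).

[10] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[11] C. Borell, Invent. Math. **30**, 207 (1975).

[12] P. Erdős and L. Lovász, in *Infinite and Finite Sets* (North-Holland, 1975), p. 609.
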